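\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\z}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
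\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}

\begin{document}

\title{A stable Wirthm\"uller theorem for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be an even positive definite lattice of rank $n$ and minimum $\mu$, and let $G$ be any group of isometries of $L$. The $G$-invariant weak Jacobi forms of index $t$ form a free module over the ring of modular forms. We prove that for $t\geq C\log^2(2n)$ this module has no generator of positive weight. Moreover, its generators of weights $0,-1,\ldots,-j$ correspond, by Taylor expansion, to a basis of the $G$-invariant polynomials of degree at most $j$, as long as $t\mu\geq Cj\log(2+n/j)$. The constant $C$ is absolute, and for $j\geq n$ the second condition is optimal up to the value of $C$. The proof combines a maximum principle on horocycles with an uncertainty principle for theta functions. As applications, we obtain dimension formulas in negative weight, the stability conjectured by K. Sun and H. Wang for $E_8$ and its analogue for every lattice, and an inequality for the Mordell--Weil lattices of complex elliptic surfaces.
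\end{abstract}

\maketitle

\section{Introduction}
In 1985, M. Eichler and D. Zagier \cite[\S 9]{EZ85} showed that the first Taylor coefficients of a weak Jacobi form in one elliptic variable can be prescribed freely, and they derived from this the structure of all such forms. In 1992, K. Wirthm\"uller \cite{Wir92} found the analogue for irreducible root systems other than $E_8$. The Weyl invariant weak Jacobi forms then form a polynomial algebra over $M_*=\CC[E_4,E_6]$, with one generator of weight zero and one of weight $-i$ for each basic invariant polynomial of degree $i$. H. Wang \cite{Wan20} reproved this theorem by means of a Jacobian, and asked what can be said about an arbitrary even positive definite lattice $L$ and an arbitrary subgroup $G$ of $\Orth(L)$.

The later literature treats particular lattices. For $E_8$, K. Sun and H. Wang \cite{SW21a} computed the generators of index at most $13$ and conjectured that the number of generators of a given weight becomes constant as the index grows. K. Sakai \cite{Sak24} identified the whole algebra with a ring of covariants of binary forms. Lattices of rank two were settled in \cite{WW21}, the Leech lattice in index at most $3$ in \cite{SW21b}, and the lattices $D_{8d}^+$ in index $2$ in \cite{LWZ26}. For a general pair $(L,G)$, the weak Jacobi forms of index $t$ form a free $M_*$-module, and the sum of the weights of its generators is known \cite{Gan14,CF17,LWZ26}. This does not give the individual weights, on which the dimensions in low weight depend. X.-J. Zhu \cite[\S 8.2]{Zhu22} posed the related problem of describing the Taylor expansions of weak Jacobi forms of lattice index.

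In this paper we show that the correspondence between generators and invariant polynomials holds for every $L$ and every $G$ in a wide range. Let $n$ be the rank of $L$ and $\mu(L)$ the smallest norm $\latt{v,v}$ of a non-zero vector. Suppose that
$$
t\geq C\log^2(2n)\qquad\text{and}\qquad t\mu(L)\geq Cj\log(2+n/j),
$$
where $C$ is an absolute constant. We prove that the $G$-invariant weak Jacobi forms of index $t$ have no generator of positive weight, and that for $0\leq i\leq j$ the leading Taylor terms of the generators of weight $-i$ form a basis of the $G$-invariant polynomials of degree $i$ (see Theorem \ref{th:main}). For fixed $L$ and $j$, Serre's vanishing theorem leads one to expect such a statement for very large $t$. The main point is the range. The conclusion fails for trivial $G$ when $j\geq t\mu(L)$, so for $j\geq n$ the second condition is optimal up to a factor which depends on nothing. The first condition asks only for an index of the size of the square of the logarithm of the rank. We do not determine the generators of lower weight, and we do not treat the finite generation of the full algebra.

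A general lattice has no reflections, so there is no Kac--Weyl denominator to compare with a Jacobian. We work instead with the dual module. It consists of the vector-valued modular forms whose components vanish at the cusp at least as fast as the theta series of the cosets of the lattice. We prove that every such form of small weight is a combination of theta series with polynomial coefficients (see Theorem \ref{th:theta}). If a form is not, we consider a point where its normalized distance from the theta series is largest. The maximum principle on four horocycles shows that the form is concentrated on short vectors at four different cusps. An uncertainty principle forbids this.

Applying the Schwarz lemma at a maximum of an invariant norm is the classical way to bound orders of vanishing of Siegel modular forms (see \cite{PY00}). On a single abelian variety, the closest result is R. Lazarsfeld's bound for the Seshadri constant in terms of the shortest period \cite{Laz96}. That bound gives no information on weights.

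Section \ref{sec:dual} contains the statement of the main theorem and describes the dual module. The estimates on horocycles are in \S\ref{sec:horo} and the uncertainty principle is in \S\ref{sec:uncertainty}. We complete the proof in \S\ref{sec:proof} and give the applications in \S\ref{sec:app}.

\section{Weak Jacobi forms and their dual module}\label{sec:dual}
Let $L$ be an even positive definite lattice of rank $n\geq 1$ with bilinear form $\latt{\cdot,\cdot}$, and let $G$ be a subgroup of $\Orth(L)$. We put $q=e^{2\pi i\tau}$ and write $M_k$ for the space of modular forms of weight $k$ on $\SL_2(\ZZ)$.

\begin{definition}
A weak Jacobi form of weight $k\in\ZZ$ and index $t\geq 1$ for $L$ is a holomorphic function $\varphi$ on $\HH\times(L\otimes\CC)$ whose Fourier expansion contains no negative power of $q$, and which satisfies
\begin{align*}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\z}{c\tau+d}\Big)&=(c\tau+d)^k\exp\Big(\frac{\pi itc\latt{\z,\z}}{c\tau+d}\Big)\varphi(\tau,\z),\\
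\varphi(\tau,\z+v\tau+v')&=\exp\big(-\pi it(\latt{v,v}\tau+2\latt{v,\z})\big)\varphi(\tau,\z)
\end{align*}
for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ and $v,v'\in L$. The space of those which are invariant under the action of $G$ on $\z$ is denoted by $J^{\w,G}_{k,L,t}$, and $J^{\w,G}_{*,L,t}=\bigoplus_kJ^{\w,G}_{k,L,t}$. We omit $G$ when it is trivial.
\end{definition}

Let $E_2=1-24q-\cdots$ be the Eisenstein series of weight $2$, and put
$$
\widetilde\varphi(\tau,\z)=\exp\Big(\frac{\pi^2}{6}\,tE_2(\tau)\latt{\z,\z}\Big)\varphi(\tau,\z).
$$
If $\varphi$ has weight $k$, then the Taylor coefficients of $\widetilde\varphi$ of degree $i$ at $\z=0$ lie in $M_{k+i}$. The following is our main theorem.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $t$ and $j$ be positive integers such that
\begin{equation}\label{eq:range}
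t\geq C\log^2(2n),\qquad t\mu(L)\geq Cj\log(2+n/j).
\end{equation}
Let $P_1,\ldots,P_r$ be a homogeneous basis of the space of $G$-invariant polynomials of degree at most $j$ on $L\otimes\CC$. Then $J^{\w,G}_{*,L,t}$ has a homogeneous basis $\varphi_1,\varphi_2,\ldots$ over $M_*$ such that
\begin{enumerate}
\item for $a\leq r$, the form $\varphi_a$ has weight $-\deg P_a$ and $\widetilde\varphi_a=P_a(\z)+O(|\z|^{j+1})$;
\item for $a>r$, the form $\varphi_a$ has weight less than $-j$ and $\widetilde\varphi_a=O(|\z|^{j+1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The conclusion is false when $G$ is trivial and $j\geq t\mu(L)$. Indeed, let $v$ be a minimal vector and fix $\tau$. The functions $z\mapsto\varphi(\tau,zv)$ lie in a space of theta functions of dimension $t\mu(L)$, whereas (1) yields such functions with exact orders of vanishing $0,1,\ldots,j$. Nor does the conclusion hold for all $t\geq 2$ when $j=1$: the Conway invariant forms of index $2$ on the Leech lattice have two generators of weight $0$ \cite[Theorem 4.4]{SW21b}.
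\end{remark}

Let $K=L(t)$ be the lattice $L$ with its bilinear form multiplied by $t$. Until the end of \S\ref{sec:proof}, the symbols $v\cdot v'$ and $v^2$ refer to the form of $K$. We put $V=K\otimes\RR$ and $D=K^*/K$. In each coset $\gamma\in D$ we choose a vector $\ell_\gamma$ of smallest norm, and we set $m_\gamma=\ell_\gamma^2/2$. The space $\CC[D]$ carries the Hermitian product for which the standard basis $e_\gamma$ is orthonormal. The theta function
$$
\Theta(\tau,\z)=\sum_{\gamma\in D}\Theta_\gamma(\tau,\z)e_\gamma=\sum_{\ell\in K^*}q^{\ell^2/2}e^{2\pi i\ell\cdot\z}e_{\ell+K}
$$
transforms with weight $n/2$ under the Weil representation $\rho$ of the metaplectic group, which is unitary. For a complex polynomial $P$ on $V$ we define
\begin{align*}
\theta_P(\tau)&=P\Big(\frac{\partial_\z}{2\pi i}\Big)\Theta\,\Big|_{\z=0}=\sum_{\ell\in K^*}P(\ell)q^{\ell^2/2}e_{\ell+K},\\
\widetilde\theta_P(\tau)&=P\Big(\frac{\partial_\z}{2\pi i}\Big)\big(e^{\pi^2E_2\z^2/6}\,\Theta\big)\Big|_{\z=0}.
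\end{align*}
Let $\cP_d$ be the space of polynomials of degree at most $d$, and put
$$
T_d(\tau)=\{\theta_P(\tau):P\in\cP_d\}=\{\widetilde\theta_P(\tau):P\in\cP_d\}\subset\CC[D].
$$
The two families are related by a unitriangular matrix with entries in $\CC[E_2]$. We have $T_d(A\tau)=\rho(A)T_d(\tau)$ for $A\in\SL_2(\ZZ)$. Here and below, the choice of a lift of $A$ to the metaplectic group plays no role.

\begin{definition}
For $i\in\ZZ$, let $\cG_i$ be the space of holomorphic modular forms $g=\sum g_\gamma e_\gamma$ of weight $n/2+i$ for $\rho$ such that $g_\gamma=O(q^{m_\gamma})$ for all $\gamma\in D$. We put $\cG=\bigoplus_i\cG_i$.
\end{definition}

If $P$ is homogeneous of degree $i$, then $\widetilde\theta_P\in\cG_i$. By the theta decomposition, the elements of $J^{\w}_{k,L,t}$ are the sums $\varphi=\sum h_\gamma\Theta_\gamma$ in which $(h_\gamma)$ is holomorphic on $\HH$, has weight $k-n/2$ for the dual of $\rho$, and satisfies $h_\gamma=O(q^{-m_\gamma})$. We therefore have a pairing
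$$
J^{\w}_{k,L,t}\times\cG_i\to M_{k+i},\qquad (\varphi,g)=\sum_\gamma h_\gamma g_\gamma,
$$
and
\begin{equation}\label{eq:Taylor}
(\varphi,\widetilde\theta_P)=P\Big(\frac{\partial_\z}{2\pi i}\Big)\widetilde\varphi\,\Big|_{\z=0}.
\end{equation}

\begin{proposition}\label{prop:dual}
The $M_*$-modules $J^{\w,G}_{*,L,t}$ and $\cG^G$ are free of finite rank, and the pairing between them is perfect.
\end{proposition}

\begin{proof}
We use the free module theorem in the following form (\cite[Theorem 3.4]{Gan14}, \cite[Theorem A and \S 2]{LWZ26}). Consider an $s$-dimensional representation of $\SL_2(\ZZ)$ in which $-I$ is scalar and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is diagonal with entries $e^{2\pi ic_a}$, where the $c_a$ are rational. Then the modular forms which are holomorphic on $\HH$ and whose $a$-th component is $O(q^{c_a})$ form a free $M_*$-module of rank $s$. The determinant of a homogeneous basis is a non-zero multiple of $\eta^{24\sum c_a}$, where $\eta$ is the Dedekind function.

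We apply this to $\eta^n(h_\gamma)$, separately for even and odd functions of $\gamma$. It follows that $J^{\w}_{*,L,t}$ has a homogeneous basis $\sum_\gamma h_{a\gamma}\Theta_\gamma$, $1\leq a\leq|D|$, with
\begin{equation}\label{eq:det}
\det(h_{a\gamma})\in\CC^\times\eta^{-24\sum m_\gamma}.
\end{equation}
Thus the matrix $(h_{a\gamma}q^{m_\gamma})$ is invertible on $\HH$ and at $q=0$. The columns of $(h_{a\gamma})^{-1}$ therefore lie in $\cG$ and form the dual basis. This proves the claim for trivial $G$. In general $G$ is finite and preserves the pairing, so the invariants are direct summands which are dual to each other.
\end{proof}

All our hypotheses on $K$ will be expressed through the increasing function
$$
\Sigma(s)=\sum_{v\in K\setminus\{0\}}e^{-v^2/s},\qquad s>0.
$$
We will also use the following consequence of E. Nelson's hypercontractive inequality \cite{Nel73}. For a Gaussian probability measure in any dimension and a complex polynomial $P$ of degree at most $d$,
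\begin{equation}\label{eq:Nelson}
\|P\|_p\leq(p-1)^{d/2}\|P\|_2,\qquad p\geq 2.
\end{equation}

\section{The maximum principle on horocycles}\label{sec:horo}
We first compare theta series with their leading terms. Fix $y_0>0$. For $\im\omega\geq y_0$, let $S(\omega)$ be the diagonal operator on $\CC[D]$ with entries $e^{-2\pi im_\gamma(\omega-iy_0)}$. It is unitary when $\im\omega=y_0$. For $g\in\cG$, the function $S(\omega)g(\omega)$ is a power series in $e^{2\pi i\omega}$, and the same holds for $S(\omega)\theta_P(\omega)$. We write
$$
S(\omega)\theta_P(\omega)=RP+E(\omega)P,\qquad RP=\sum_\gamma P(\ell_\gamma)e^{-\pi y_0\ell_\gamma^2}e_\gamma.
$$

\begin{lemma}\label{lem:leading}
Let $d\geq1$ and $1/Z\leq y_0\leq Z$, and assume that $\Sigma(3Z)\leq\frac12\,200^{-d}$. Then $R$ is injective on $\cP_d$, and
$$
\|E(\omega)P\|\leq\varepsilon\|RP\|,\qquad\varepsilon:=3\cdot2^d\,\Sigma(3Z)<\tfrac14,
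$$
for all $P\in\cP_d$ and all $\omega$ with $\im\omega\geq y_0$, including $\omega=i\infty$.
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(3Z)$. Let $\mathbf E$ and $\|\cdot\|_p$ refer to the Gaussian probability measure on $V$ with density proportional to $e^{-2\pi y_0x^2}$. By Poisson summation there is a constant $c>0$ such that the measure $\nu=c\sum_{\ell\in K^*}e^{-2\pi y_0\ell^2}\delta_\ell$ satisfies
$$
\int F\,d\nu=\sum_{v\in K}\mathbf E\big[F(x)e^{2\pi iv\cdot x}\big]
$$
for every polynomial $F$. The Hermite component of degree $k$ of $e^{2\pi iv\cdot x}$ has squared norm $e^{-b}b^k/k!$, where $b=\pi v^2/y_0$. The sum of these numbers over $k\leq m$ is at most $2^me^{-b/2}$. Hence
$$
\Big|\int F\,d\nu-\mathbf E[F]\Big|\leq2^{\deg F/2}\,\|F\|_2\,\Sigma.
$$
We normalize $\|P\|_2=1$ and take $F=1$, $|P|^2$ and $|P|^4$. By \eqref{eq:Nelson}, the error is at most $196^d\Sigma\leq\frac12$ in each case. This gives
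$$
\nu(V)\leq\tfrac32,\qquad\int|P|^2d\nu\geq\tfrac12,\qquad\int|P|^4d\nu\leq\tfrac43\,9^d.
$$
On the half-space $H_v=\{\ell:\ell\cdot v\geq v^2/2\}$ we have $\ell^2\geq(\ell-v/2)^2+v^2/4$. A shifted Gaussian sum over a lattice is at most the centred one. As in \cite{Ban93}, we obtain $\nu(H_v)\leq\frac32e^{-\pi y_0v^2/2}$, and so
$$
\int_{H_v}|P|^2d\nu\leq\sqrt2\cdot3^de^{-\pi y_0v^2/4}.
$$
Now $\|E(\omega)P\|^2$ is bounded by
$$
Q=\sum_\gamma\Big(\sum_{v\in K\setminus\{0\}}|P(\ell_\gamma+v)|\,e^{-\pi y_0(\ell_\gamma+v)^2}\Big)^2,
$$
and $\ell_\gamma+v\in H_v$ by the minimality of $\ell_\gamma$. The Cauchy--Schwarz inequality with weights $e^{-\pi y_0v^2/8}$ yields
$$
cQ\leq\Sigma\sum_{v\neq0}e^{\pi y_0v^2/8}\int_{H_v}|P|^2d\nu\leq\sqrt2\cdot3^d\,\Sigma^2\leq\tfrac14.
$$
On the other hand, $c\|RP\|^2\geq\int|P|^2d\nu-cQ\geq\frac14$. Both assertions follow.
\end{proof}

For $\sigma\in\HH$ and $0<u<1$, let $\mathbf P_\sigma^u$ be the harmonic measure, seen from $\sigma$, on the line $\im\omega=(1-u)\im\sigma$. The next proposition is a Schwarz lemma modulo theta series.

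\begin{proposition}\label{prop:Schwarz}
Let $g\in\cG$ and put $\delta(\tau)=\dist(g(\tau),T_d(\tau))$. Suppose that $\delta(\sigma)>0$, and let $\xi$ be the unit vector in the direction of the component of $g(\sigma)$ orthogonal to $T_d(\sigma)$. If the hypotheses of Lemma \ref{lem:leading} hold for $y_0=(1-u)\im\sigma$, then
$$
\log\delta(\sigma)^2-\log\sum_\gamma|\xi_\gamma|^2e^{-4\pi um_\gamma\im\sigma}\leq\varepsilon+\int\log\delta^2\,d\mathbf P_\sigma^u.
$$
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $R\cP_d$, and put $E'(\omega)=E(\omega)R^{-1}$ on $R\cP_d$. By Lemma \ref{lem:leading}, the space $S(\omega)T_d(\omega)$ is the graph of the operator
$$
X(\omega)=(1-\Pi)E'(\omega)\big(1+\Pi E'(\omega)\big)^{-1}:R\cP_d\to(R\cP_d)^\perp,
$$
which is holomorphic in $\omega$ and has norm at most $2\varepsilon$. The operator $1-\Pi-X(\omega)\Pi$ is a projection whose kernel is this graph, and its squared norm is at most $1+4\varepsilon^2\leq e^\varepsilon$. Hence $f=(1-\Pi-X\Pi)Sg$ is a bounded holomorphic function on $\im\omega\geq y_0$ with
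$$
\dist(Sg,ST_d)^2\leq\|f\|^2\leq e^\varepsilon\dist(Sg,ST_d)^2.
$$
Since $\log\|f\|$ is subharmonic and $S$ is unitary on the boundary, we get
$$
\log\dist\big(S(\sigma)g(\sigma),S(\sigma)T_d(\sigma)\big)^2\leq\varepsilon+\int\log\delta^2\,d\mathbf P_\sigma^u.
$$
The vector $\xi'=(S(\sigma)^{-1})^*\xi$ is orthogonal to $S(\sigma)T_d(\sigma)$, and its product with $S(\sigma)g(\sigma)$ is $\delta(\sigma)$. So the distance on the left is at least $\delta(\sigma)/\|\xi'\|$. Finally, $\|\xi'\|^2$ is the sum in the statement.
\end{proof}

We will apply this proposition at the four cusps $\infty,-1,0,1$. Let $\tau=x+iy$ lie in the standard closed fundamental domain $\cF$ of $\SL_2(\ZZ)$. We put $A_\infty=I$ and $A_k=\left(\begin{smallmatrix}0&-1\\1&-k\end{smallmatrix}\right)$ for $k=-1,0,1$, and we write $\tau_k=A_k\tau$ and $y_k=\im\tau_k$. Define
$$
c_\infty=|\tau|^2-\frac34,\qquad c_0=\frac14,\qquad c_{\pm1}=\frac38\pm\frac x2,\qquad p_k=\frac{c_k}{2yy_k}.
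$$
The following can be checked directly:
\begin{equation}\label{eq:cusps}
c_k\geq\frac18,\qquad p_k\geq\frac1{16},\qquad\sum_kp_k=1,\qquad\frac1{4y}\leq y_k\leq y.
\end{equation}
For $\z=a\tau+b$ with $a,b\in V$, we put $a_\infty=a$ and $a_k=b+ka$ for $k=-1,0,1$. Then
\begin{equation}\label{eq:norm}
\z\cdot\bar\z=\sum_kc_ka_k^2.
\end{equation}

The invariant norm of a form in $\cG$ need not be bounded, so we need a barrier at the cusp. Let $\hgt(\tau)=\max_{A\in\SL_2(\ZZ)}\im A\tau$. We fix a smooth function $\phi$ with $0\leq\phi(s)\leq e^s$, such that $\phi(s)=0$ for $s\leq2$ and $\phi(s)=e^s$ for $s\geq3$. Then $\Phi(\tau)=\phi(\hgt(\tau))$ is smooth and $\SL_2(\ZZ)$-invariant.

\begin{lemma}\label{lem:barrier}
There is an absolute constant $C_1>0$ such that, for $\tau\in\cF$ and $0<u\leq1/(4y^2)$,
$$
\sum_kp_k\int\Phi\,d\mathbf P^u_{\tau_k}\leq\Phi(\tau)+C_1u.
$$
\end{lemma}

\begin{proof}
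If $y$ is bounded, all the lines involved lie in a horizontal strip on which $\Phi$ and its first two derivatives are bounded. Since the Poisson kernel is even, each integral equals $\Phi(\tau)+O(u)$. It therefore suffices to prove the inequality with $C_1=0$ for large $y$.

For $k=\infty$ the integral is $e^{(1-u)y}=e^y(1-uy+O(u))$. Let $k\neq\infty$. The map $A_k^{-1}$ takes $\mathbf P^u_{\tau_k}$ to the harmonic measure $\mathbf P$, seen from $\tau$, on the circle tangent to $\RR$ at $k$ of radius
$$
r=\frac{|\tau-k|^2}{2(1-u)y}=\frac y2+O(y^{-1}).
$$
Let $h$ denote the imaginary part. On this circle we have $\hgt\leq2r$, and $\hgt=h$ where $h\geq1$. The arc $h<1$ has length $O(\sqrt y)$, and the density of $\mathbf P$ on it is $O(u/y)$. Since $e^s\leq(1-s)^{-1}$ for $s<1$, we find
$$
e^{-y}\int\Phi\,d\mathbf P\leq\int\frac{d\mathbf P}{y+1-h}+O(u).
$$
The last integral can be computed exactly. Use the coordinate $w$ for which the point is $k+ir(1+w)$, and put
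\begin{align*}
b&=\sqrt{(y+1)(y+1-2r)}=\sqrt y+O(y^{-1/2}),\\
s&=(y+1-r-b)/r=1-2y^{-1/2}+O(y^{-1}).
\end{align*}
Then $1+s^2=2s(y+1-r)/r$ and $1-s^2=2sb/r$. It follows that the harmonic function
$$
\frac{1-s^2|w|^2}{b\,|1-sw|^2}
$$
equals $(y+1-h)^{-1}$ on $|w|=1$. At the point $\tau$ we have $r(1+\re w)=y$ and $1-|w|^2=2uy/r$. So the integral is
$$
\frac{1+suy/b}{1-suy}=1+u\big(y-\sqrt y+O(1)\big).
$$
As $p_\infty=\frac12+O(y^{-2})$, the terms $\pm uy$ cancel in the weighted sum up to $O(u)$. The sum is thus at most $e^y\big(1-\frac12u\sqrt y+O(u)\big)$, which is at most $e^y$ for large $y$.
\end{proof}

\section{An uncertainty principle for theta functions}\label{sec:uncertainty}
If $\CC[D]$ is replaced by $L^2(V)$, the operator $\sum_k4\pi p_ky_k\,\rho(A_k)^{-1}\mathrm{diag}(m_\gamma)\rho(A_k)$ becomes a harmonic oscillator with lowest eigenvalue $n/2$, and $T_d(\tau)$ becomes the sum of its first $d+1$ eigenspaces. We prove a substitute for this fact on the finite group $D$. It is essential that the term $n/2$ appears with coefficient exactly one.

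\begin{proposition}\label{prop:uncertainty}
Let $\tau=x+iy\in\cF$ and $d\geq1$, and assume that $\Sigma(200y)\leq\frac1{10}3^{-d}$. Let $\xi\in\CC[D]$ be a unit vector orthogonal to $T_d(\tau)$, and put $\xi^k=\rho(A_k)\xi$. Then
$$
\sum_kp_k\sum_\gamma|\xi^k_\gamma|^2\min\big(4\pi y_km_\gamma,\,160(n+d)\big)\geq\frac n2+\frac d{30}-5.
$$
\end{proposition}

The proof uses a partition of unity, as in the localization of Schr\"odinger operators with several wells \cite{Sim83}, and an integration by parts similar to the one in \cite{Car91}. The error of the partition is controlled by its entropy.

\begin{proof}
\emph{Step 1: passage to the torus.} The entire function
$$
F(\z)=e^{\pi\z^2/(2y)}\sum_\gamma\bar\xi_\gamma\Theta_\gamma(\tau,\z)
$$
vanishes to order greater than $d$ at the origin. Choose linear coordinates $\zeta\in\CC^n$ with $|\zeta|^2=\pi\,\z\cdot\bar\z/y$, and normalize Lebesgue measure so that $e^{-|\zeta|^2}d\zeta$ has mass one. Let $\Lambda=K\tau+K$. For $w\in\Lambda$ we have $F(\zeta+w)=\chi_we^{\zeta\cdot\bar w+|w|^2/2}F(\zeta)$ with $|\chi_w|=1$. After multiplying $F$ by a constant, $d\nu=|F|^2e^{-|\zeta|^2}d\zeta$ is a probability measure on $\CC^n/\Lambda$.

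Write $\z=a\tau+b$ and integrate over $b\in V/K$. We find that the density of $a\in V/K$ with respect to $\nu$ is proportional to
$$
\sum_\gamma|\xi_\gamma|^2\sum_{\ell\in\gamma}e^{-2\pi y(a+\ell)^2}.
$$
The matrix $A_k$, for $k\neq\infty$, takes $\z$ to $\z/(\tau-k)=-a_k\tau_k+a$. By the transformation law of $\Theta$, the following therefore holds for each of the four cusps. Up to sign, $a_k$ is distributed modulo $K$ as $\ell_\gamma+x'$, where $\gamma$ has probability $|\xi^k_\gamma|^2$, and $x'$ is an independent centred Gaussian vector of variance $1/(4\pi y_k)$ in each coordinate. Put
$$
U=\sum_k2\pi p_ky_k\dist(a_k,K)^2,\qquad H=10(n+d).
$$
Since $p_k\geq\frac1{16}$ and $s\mapsto\min(s,16H)$ is concave, we obtain
\begin{align*}
\int\min(U,H)\,d\nu&\leq\sum_kp_k\int\min\big(2\pi y_k\dist(a_k,K)^2,16H\big)\,d\nu\\
&\leq\frac n2+\sum_kp_k\sum_\gamma|\xi^k_\gamma|^2\min(4\pi y_km_\gamma,16H).
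\end{align*}
It remains to prove that
\begin{equation}\label{eq:goal}
\int\min(U,H)\,d\nu\geq n+\frac d{30}-5.
\end{equation}

\emph{Step 2: the partition of unity.} Give $V^4$ the norm $\|(v_k)\|^2=\frac\pi y\sum_kc_kv_k^2$, and let $\Omega=K^4\subset V^4$. By \eqref{eq:norm}, the map $\zeta\mapsto(a_k)$ identifies $\CC^n$ isometrically with a real subspace of $V^4$. We have $\Omega\cap\CC^n=\Lambda$ and $U(\zeta)=\dist(\zeta,\Omega)^2$. From $c_k\geq\frac18$ and the hypothesis we get
\begin{equation}\label{eq:Omega}
\sum_{w\in\Omega\setminus\{0\}}e^{-\|w\|^2/64}\leq\big(1+\Sigma(200y)\big)^4-1\leq\tfrac12\,3^{-d}.
\end{equation}
For $w\in\Omega$, let $w'$ be its orthogonal projection to $\CC^n$, and put $X_w(\zeta)=\zeta-w'$ and $o_w=\|w-w'\|^2$. We add one more index $*$, with $X_*=0$ and $o_*=H$. The functions $U_i=|X_i|^2+o_i$, for $i\in\Omega\cup\{*\}$, satisfy $\min_iU_i=\min(U,H)$.

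If $w=(v_k)\in\Omega\setminus\Lambda$, then one of the two vectors $v_{\pm1}-v_0\mp v_\infty\in K$ is non-zero. These two expressions vanish on $\CC^n$, so $o_w\geq\pi\mu(K)/(24y)$. The hypothesis implies $\mu(K)\geq200yd$. Hence
\begin{equation}\label{eq:offset}
o_i\geq d\qquad\text{for all }i\notin\Lambda.
\end{equation}
Let $\beta_i=e^{-U_i/4}/\sum_{i'}e^{-U_{i'}/4}$, and define the smooth $\Lambda$-periodic functions
$$
X=\sum_i\beta_iX_i,\qquad\Var=\sum_i\beta_i|X_i-X|^2,\qquad o=\sum_i\beta_io_i,\qquad\Ent=-\sum_i\beta_i\log\beta_i.
$$
With the real gradient and divergence on $\CC^n=\RR^{2n}$, we have
\begin{equation}\label{eq:grad}
\grad\beta_i=-\tfrac12\beta_i(X_i-X),\qquad\dv X=2n(1-\beta_*)-\tfrac12\Var.
\end{equation}
The definition of $\beta_i$ also gives
\begin{equation}\label{eq:soft}
\sum_i\beta_i|X_i|^2+o=\sum_i\beta_iU_i\leq\min(U,H)+4\,\Ent.
\end{equation}
We next bound the entropy. Let $\beta'_w=\beta_w/(1-\beta_*)$ for $w\in\Omega$. For every $w_1\in\Omega$, Gibbs' inequality and \eqref{eq:Omega} give
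$$
-\sum_w\beta'_w\log\beta'_w\leq\log\tfrac32+\tfrac1{64}\sum_w\beta'_w\|w-w_1\|^2.
$$
We average over $w_1$ with respect to $\beta'$. The last sum becomes twice the variance of $w$, which is at most $2\sum_w\beta'_w(|X_w-X|^2+o_w)$. The index $*$ adds at most $\log2$ to the entropy. Therefore
\begin{equation}\label{eq:entropy}
4\,\Ent\leq4\log3+\tfrac18(\Var+o)\leq5+\tfrac18(\Var+o).
\end{equation}

\emph{Step 3: integration by parts.} Let $\partial F$ be the vector of complex partial derivatives, let $\nabla F=\partial F-\bar\zeta F$, and put
$$
\cD=\int_{\CC^n/\Lambda}\sum_i\beta_i\,|\nabla F+\bar X_iF|^2e^{-|\zeta|^2}d\zeta.
$$
The sum in the integrand equals $|\nabla F+\bar XF|^2+\Var\,|F|^2$, so $\cD\geq\int\Var\,d\nu$. The density $\varrho=|F|^2e^{-|\zeta|^2}$ of $\nu$ has Laplacian $4(|\nabla F|^2-n|F|^2)e^{-|\zeta|^2}$. Thus $|\nabla F|^2e^{-|\zeta|^2}$ has integral $n$ over the torus. When we expand the squares in $\cD$, the cross terms add up to the derivative of $\varrho$ along $X$. By \eqref{eq:grad},
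$$
\cD=n+\int\Big(\sum_i\beta_i|X_i|^2-\dv X\Big)d\nu=\int\Big(\sum_i\beta_i|X_i|^2-n+2n\beta_*+\tfrac12\Var\Big)d\nu.
$$
We combine this with \eqref{eq:soft}, \eqref{eq:entropy} and $2n\beta_*\leq o/2$, and obtain
\begin{equation}\label{eq:excess}
\int\min(U,H)\,d\nu\geq n-5+\frac38\Big(\cD+\int o\,d\nu\Big).
\end{equation}

\emph{Step 4: the spectral gap.} In this step, norms refer to the Gaussian measure $e^{-|\zeta|^2}d\zeta$ on $\CC^n$. Let $\psi=\sqrt{\beta_0}\,F$, where $0\in\Omega$. Note that $\nabla F+\bar X_0F=\partial F$. Unfolding the sums over $i\in\Lambda$, we get
$$
\|\psi\|_2^2=\int\sum_{w\in\Lambda}\beta_w\,d\nu,\qquad\big\|\sqrt{\beta_0}\,\partial F\big\|_2^2\leq\cD,\qquad\|(X_0-X)\psi\|_2^2\leq\int\Var\,d\nu\leq\cD.
$$
Since $|\grad F|^2=2|\partial F|^2$, formula \eqref{eq:grad} gives $\|\grad\psi\|_2^2\leq4\cD+\frac18\cD\leq5\cD$.

Let $P$ be a polynomial in $\zeta$ and $\bar\zeta$ of degree at most $d$ with $\|P\|_2=1$. The product $F\bar P$ is integrable because $F=O(e^{|\zeta|^2/2})$. Its integral is zero, as one sees by averaging over the rotations $\zeta\mapsto e^{i\alpha}\zeta$, because $F$ vanishes to order greater than $d$. Hence
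$$
\Big|\int\psi\bar P\,e^{-|\zeta|^2}d\zeta\Big|^2=\Big|\int\psi\big(1-\beta_0^{-1/2}\big)\bar P\,e^{-|\zeta|^2}d\zeta\Big|^2\leq\|\psi\|_2^2\,\|\beta_0^{-1}-1\|_2\,\|P\|_4^2.
$$
We have
$$
\beta_0^{-1}-1=e^{(|\zeta|^2-H)/4}+\sum_{w\in\Omega\setminus\{0\}}e^{(2\re(\zeta\cdot\bar w')-\|w\|^2)/4}.
$$
The first term has $L^2$-norm $2^{n/2}e^{-H/4}\leq\frac14\,3^{-d}$. The term of index $w$ has $L^2$-norm at most $e^{-\|w\|^2/8}$. By \eqref{eq:Omega} and \eqref{eq:Nelson}, the Hermite components of $\psi$ of degree at most $d$ therefore carry at most three quarters of $\|\psi\|_2^2$. A component $\psi_m$ of degree $m$ contributes $2m\|\psi_m\|_2^2$ to $\|\grad\psi\|_2^2$. So $5\cD\geq\frac d2\|\psi\|_2^2$.

By \eqref{eq:offset} we also have $\int o\,d\nu\geq d(1-\|\psi\|_2^2)$. Thus $\cD+\int o\,d\nu\geq d/10$, and \eqref{eq:goal} follows from \eqref{eq:excess}.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}
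We first characterize theta series by their weights and their orders of vanishing.

\begin{theorem}\label{th:theta}
There is an absolute constant $C_0$ with the following property. Let $K$ be an even positive definite lattice of rank $n$, let $j\geq1$, and put $\lambda=\log(2+n/j)$. Assume that
\begin{equation}\label{eq:hyp}
\Sigma(C_0\lambda)\leq(ne^j)^{-C_0}.
\end{equation}
Let $P$ run over a homogeneous basis of $\cP_j$. Then the forms $\widetilde\theta_P$ are linearly independent over $M_*$, and the module which they generate contains $\cG_i$ for every $i\leq j$. In particular, $\cG_i=0$ for $i<0$.
\end{theorem}

\begin{proof}
Fix an integer $C_2>30(C_1+9)$, where $C_1$ comes from Lemma \ref{lem:barrier}. We put
$$
d=C_2j,\qquad N=160(n+d),\qquad u=N^{-2},\qquad Y=3+\lambda,\qquad\kappa_0=\frac n2+j.
$$
We have $Y\leq6\lambda$ and $n+j\leq ne^j$. If $C_0$ is large enough, then \eqref{eq:hyp} implies
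$$
\Sigma(400Y)\leq200^{-d}u.
$$
Consequently Lemma \ref{lem:leading} holds with $Z=16Y$ and $\varepsilon\leq u$, and Proposition \ref{prop:uncertainty} holds for $y\leq2Y$. By the lemma with $y_0=\frac12$, the map $P\mapsto S(\omega)\widetilde\theta_P(\omega)$ is injective on $\cP_d$ for $\im\omega\geq\frac12$ and for $\omega=i\infty$. In particular, $T_d(\tau)$ has constant dimension on $\HH$.

Let $g\in\cG_i$ with $i\leq j$, and let $\kappa=n/2+i\leq\kappa_0$ be its weight. We claim that the continuous function $\delta(\tau)=\dist(g(\tau),T_d(\tau))$ vanishes identically. Suppose that it does not, and consider the $\SL_2(\ZZ)$-invariant function
$$
\Psi(\tau)=\log\big((\im\tau)^\kappa\delta(\tau)^2\big)-j\Phi(\tau).
$$
If $y=\im\tau\geq Y+1$, then Proposition \ref{prop:Schwarz}, applied to the line of height $Y$, gives
$$
\Psi(\tau)\leq\max_{x\in\RR}\Psi(x+iY)+1+\kappa_0\log(y/Y)-j(e^y-e^Y)\leq\max_{x\in\RR}\Psi(x+iY),
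$$
because $je^Y\geq\kappa_0+1$. So $\Psi$ attains a finite maximum at a point $\tau=x+iy\in\cF$ with $y\leq Y+1$. Note that $u\leq1/(4y^2)$.

Let $\xi$ be the unit vector in the direction of the component of $g(\tau)$ orthogonal to $T_d(\tau)$. Up to a scalar of modulus one, $\xi^k=\rho(A_k)\xi$ is the corresponding vector at $\tau_k$. On the line $\im\omega=(1-u)y_k$, the inequality $\Psi(\omega)\leq\Psi(\tau_k)$ reads
$$
\log\delta(\omega)^2\leq\log\delta(\tau_k)^2-\kappa\log(1-u)+j\big(\Phi(\omega)-\Phi(\tau)\big).
$$
By \eqref{eq:cusps}, the height of this line lies between $1/Z$ and $Z$. Proposition \ref{prop:Schwarz} at $\sigma=\tau_k$ now gives
$$
-\log\sum_\gamma|\xi^k_\gamma|^2e^{-4\pi uy_km_\gamma}\leq u+\kappa_0(u+u^2)+j\Big(\int\Phi\,d\mathbf P^u_{\tau_k}-\Phi(\tau)\Big).
$$
We have $-\log s\geq1-s$, and $1-e^{-us}\geq u\min(s,N)-\frac12u^2N^2$ for $s\geq0$. So the left side is at least
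$$
u\sum_\gamma|\xi^k_\gamma|^2\min(4\pi y_km_\gamma,N)-\frac u2.
$$
We multiply by $p_k/u$ and sum over the four cusps. Proposition \ref{prop:uncertainty} and Lemma \ref{lem:barrier}, together with $\kappa_0u\leq1$, yield
$$
\frac n2+\frac d{30}-5\leq\frac n2+j+\frac52+C_1j.
$$
This contradicts the choice of $C_2$, and the claim is proved.

We can therefore write $g=\sum f_P\widetilde\theta_P$, where $P$ runs over a homogeneous basis of $\cP_d$. By the injectivity noted above, the functions $f_P$ are uniquely determined, and they are holomorphic on $\HH$ and at the cusp. By uniqueness they are modular, so $f_P\in M_{i-\deg P}$. In particular, $f_P=0$ when $\deg P>j$. The same injectivity gives the linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check \eqref{eq:hyp} for $K=L(t)$, by the counting argument of \cite{DGS77} (see also \cite{RS23}). Let $v\in L$ satisfy $\latt{v,v}=m>0$. The polynomial $\prod_{s=-m}^{m-1}(\latt{v,x}-s)$ is non-zero at $v$ and vanishes at every other vector of $L$ of norm $m$. These polynomials are linearly independent and have degree $2m$, so $L$ has at most $(n+1)^{2m}$ vectors of norm $m$. Since $\lambda\leq2\log(2n)$, the first inequality in \eqref{eq:range} gives, for large $C$,
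$$
\Sigma(C_0\lambda)\leq\sum_{m\geq\mu(L)}(n+1)^{2m}\exp\Big(-\frac{tm}{C_0\lambda}\Big)\leq2\exp\Big(-\frac{t\mu(L)}{2C_0\lambda}\Big).
$$
By \eqref{eq:range}, the number $t\mu(L)/\lambda$ is at least $Cj$ and at least $\frac C2\log(2n)$. Thus \eqref{eq:hyp} holds if $C$ is large enough.

The pairing $(P,P')\mapsto P(\partial_\z/2\pi i)P'(0)$ on polynomials is non-degenerate, graded and $G$-invariant. Let $P_1^*,\ldots,P_r^*$ be the basis of $\cP_j^G$ dual to $P_1,\ldots,P_r$. By Theorem \ref{th:theta} and averaging over $G$, the forms $\widetilde\theta_{P_a^*}$ generate a free submodule of $\cG^G$ which coincides with $\cG^G$ in degrees at most $j$. They can therefore be completed to a homogeneous basis of $\cG^G$ by elements of degree greater than $j$.

Let $\varphi_1,\varphi_2,\ldots$ be the dual basis of $J^{\w,G}_{*,L,t}$ given by Proposition \ref{prop:dual}. An element dual to one of degree $i$ has weight $-i$. The Taylor polynomial of degree $j$ of $\widetilde\varphi_a$ is $G$-invariant, so it is determined by its pairings with $P_1^*,\ldots,P_r^*$. By \eqref{eq:Taylor}, it equals $P_a$ for $a\leq r$ and $0$ for $a>r$.
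\end{proof}

\section{Applications}\label{sec:app}
Let $a_i$ be the dimension of the space of homogeneous $G$-invariant polynomials of degree $i$, with $a_i=0$ for $i<0$. By Molien's formula,
$$
\sum_ia_ix^i=\frac1{|G|}\sum_{g\in G}\frac1{\det(1-xg)}.
$$
For large $k$, the dimension of $J^{\w,G}_{k,L,t}$ is given by the Riemann--Roch formula (see \cite{CF17}), which is linear in $k$ on each residue class modulo $12$. We denote the value of this formula at any $k\in\ZZ$ by $\chi_k$. Let $r_k$ be the dimension of the space of $G$-invariant functions $f$ on $L^*/tL$ with $f(-\gamma)=(-1)^kf(\gamma)$.

\begin{corollary}\label{cor:dim}
Assume \eqref{eq:range}.
\begin{enumerate}
\item For every integer $i\leq j$, the module $J^{\w,G}_{*,L,t}$ has exactly $a_i$ generators of weight $-i$.
\item For $k\geq-10-j$ we have
$$
\dim J^{\w,G}_{k,L,t}=\chi_k+\sum_{i\geq0}a_i\dim M_{-10-k-i}.
$$
\item For $k\geq2-j$, the space of $q^0$-terms of the forms in $J^{\w,G}_{k,L,t}$ has dimension
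$$
r_k-a_{2-k}-\sum_{s\geq1}a_{-k-2s}.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (1) is part of Theorem \ref{th:main}. A generator of weight $-i$ contributes $\dim M_{k+i}$ to the dimension. It contributes $\dim M_{k+i}-\dim M_{-10-k-i}$ to $\chi_k$, because this difference is linear in $k$ on each residue class modulo $12$. This gives (2). The space in (3) is $J^{\w,G}_{k,L,t}/\Delta J^{\w,G}_{k-12,L,t}$, where $\Delta=\eta^{24}$. There are $r_k$ generators whose weight $-i$ has the parity of $k$. Each contributes one dimension, unless $k+i<0$ or $k+i=2$.
\end{proof}

For $L=E_8$ and $G=W(E_8)$, assertion (1) is the stability conjectured in \cite[\S 6]{SW21a}, in a range which is linear in the index. The stable numbers are the coefficients of $\prod_e(1-x^e)^{-1}$, where $e$ runs over $2,8,12,14,18,20,24,30$. This case is also accessible through the description in \cite{Sak24}. The corollary applies equally to the Leech lattice with the Conway group, and to lattices without symmetry.

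The next corollary concerns index one. It says that generators of positive weight can only be caused by sublattices of small determinant. By $\det$ we mean the determinant of a Gram matrix.

\begin{corollary}\label{cor:det}
There is an absolute constant $C_3$ such that $J^{\w}_{*,L,1}$ is generated by forms of non-positive weight whenever every non-zero sublattice $L'\subset L$ satisfies
$$
\det(L')^{1/\operatorname{rank}L'}\geq C_3\log^3(2n).
$$
\end{corollary}

\begin{proof}
Put $b=C_3\log^3(2n)$ and $s=100\pi(\log n+2)^2$. Under our assumption, the reverse Minkowski theorem of O. Regev and N. Stephens-Davidowitz \cite{RS24} states that $\sum_{v\in L\setminus\{0\}}e^{-s\latt{v,v}/b}\leq\frac12$. Since $\mu(L)\geq b$, it follows that $\Sigma(b/(ms))\leq e^{-(m-1)s}$ for $K=L$ and every $m\geq1$. We take $m=C_0+1$ and $C_3$ large. Then \eqref{eq:hyp} holds with $j=1$. The proof of Theorem \ref{th:main} uses \eqref{eq:range} only to establish \eqref{eq:hyp}, so its conclusion holds for $t=1$.
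\end{proof}

\begin{remark}
A unimodular lattice has a generator of weight $n/2$ in index one. For $W(E_8)$-invariant forms, positive weights disappear in every index $t\geq2$ \cite[Proposition 6.4]{SW21a}. In general, however, unimodular summands are not the only obstruction. Let $L$ be the orthogonal complement of a root in $D_{16}^+$. It has rank $15$ and determinant $2$. It is irreducible, since an orthogonal decomposition would have a summand $E_8$, whereas the root system of $L$ is $D_{14}\oplus A_1$. The numbers $m_\gamma$ are $0$ and $\frac34$. By \eqref{eq:det}, the weights of the two generators add up to $15-9=6$.
\end{remark}

The independence of $C$ from the rank has a geometric consequence. Let $S\to B$ be a non-isotrivial semistable elliptic surface with zero section $O$ over a smooth projective complex curve, and let $\chi=\chi(\mathcal O_S)>0$. The sections which meet the identity component of every fibre form the narrow Mordell--Weil lattice. A non-zero element $P$ has norm $2\chi+2(P\cdot O)$ \cite{Shi90}. For a sublattice $N$ of rank $r$, Minkowski's theorem, applied to $N$ and to $N^*$, gives $\mu(N^*)=O(r^2/\chi)$. We gain a factor $r$.

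\begin{corollary}
There is an absolute constant $C_4$ such that every sublattice $N$ of rank $r\geq1$ of the narrow Mordell--Weil lattice of $S$ satisfies $\mu(N^*)\leq C_4\,r/\chi$.
\end{corollary}

\begin{proof}
Choose an integer $e>0$ such that $L=N^*(e)$ is even. Let $\tau(b)$ be the period of the smooth fibre over $b\in B$. Evaluation of the sections in $N$ defines a point $\z(b)$ of the abelian variety $(L\otimes\CC)/(L\tau(b)+L)$. Near a singular fibre, the Tate uniformization allows us to choose $\z(b)$ holomorphic. For $\varphi\in J^{\w}_{k,L,t}$, the function $\varphi(\tau(b),\z(b))$ is thus a holomorphic section of a line bundle on $B$. The degree of this bundle is linear in $k$ and in the quadratic form $t\latt{\z,\z}$.

Since $\Delta$ has $12\chi$ zeros on $B$, the weight contributes $k\chi$. Let $\vartheta$ be the odd Jacobi theta function, and regard $P\in N\setminus\{0\}$ as a linear form on $L$. The form $\vartheta(\tau,P(\z))^2/\eta^6$ has weight $-2$ and has $2(P\cdot O)$ zeros on $B$. So the quadratic form $2P(\z)^2$ contributes the norm of $P$. We have $\latt{\z,\z}=e\sum P_i(\z)^2$ for an orthonormal basis $P_i$ of $N\otimes\RR$. The degree is therefore $k\chi+ter/2$.

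Fix a positive rational number $c<\min(1/(2C),\pi/8)$, and suppose that $er/(2\chi)<c\mu(L)$. Let $t$ be large and divisible, and put $j=c\mu(L)t-1$. Then \eqref{eq:range} holds. Take $G$ trivial. The generators in Theorem \ref{th:main} (2) give sections of bundles of negative degree, so they vanish at $\z(b)$. By \eqref{eq:det}, these generators span, for each $\tau$, the theta functions of index $t$ which vanish to order at least $c\mu(L)t$ at the origin.

Choose $b$ with $\tau(b)\in\cF$, $\im\tau(b)\leq2$ and $\z(b)\neq0$. With respect to the polarization defined by $L$, every non-zero period has squared length at least $\mu(L)/2$. By \cite{Laz96}, the Seshadri constant is at least $\pi/4$ times the smallest squared length of a period, so it exceeds $c\mu(L)$. For large divisible $t$, the above theta functions therefore have no common zero other than the origin. This is a contradiction. Hence $\mu(N^*)=\mu(L)/e\leq r/(2c\chi)$.
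\end{proof}

We have made no attempt to obtain small constants. Our method leaves two questions open.
\begin{enumerate}
\item Can the condition $t\geq C\log^2(2n)$ in Theorem \ref{th:main} be replaced by $t\geq C$?
\item For fixed $L$ and $t\to\infty$, does the conclusion of Theorem \ref{th:main} hold for all $j\leq(1-o(1))\,t\mu(L)$?
\end{enumerate}

\begin{thebibliography}{LWZ26}

\bibitem[Ban93]{Ban93} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}. Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[CF17]{CF17} L. Candelori, C. Franc, \emph{Vector-valued modular forms and the modular orbifold of elliptic curves}. Int. J. Number Theory \textbf{13} (2017), 39--63.

\bibitem[Car91]{Car91} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}. J. Funct. Anal. \textbf{97} (1991), 231--249.

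\bibitem[DGS77]{DGS77} P. Delsarte, J. M. Goethals, J. J. Seidel, \emph{Spherical codes and designs}. Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[EZ85]{EZ85} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}. Progress in Mathematics 55, Birkh\"auser, 1985.

\bibitem[Gan14]{Gan14} T. Gannon, \emph{The theory of vector-modular forms for the modular group}. arXiv:1310.4458.

\bibitem[Laz96]{Laz96} R. Lazarsfeld, \emph{Lengths of periods and Seshadri constants of abelian varieties}. Math. Res. Lett. \textbf{3} (1996), 439--447.

\bibitem[LWZ26]{LWZ26} J. Li, H. Wang, B. Zhang, \emph{Free modules of vector-valued modular forms and applications to Jacobi forms}. arXiv:2610.39270.

\bibitem[Nel73]{Nel73} E. Nelson, \emph{The free Markoff field}. J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem[PY00]{PY00} C. Poor, D. S. Yuen, \emph{Linear dependence among Siegel modular forms}. Math. Ann. \textbf{318} (2000), 205--234.

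\bibitem[RS23]{RS23} O. Regev, N. Stephens-Davidowitz, \emph{A simple proof of a reverse Minkowski theorem for integral lattices}. Preprint, 2023.

\bibitem[RS24]{RS24} O. Regev, N. Stephens-Davidowitz, \emph{A reverse Minkowski theorem}. Ann. of Math. \textbf{199} (2024), 1--49.

\bibitem[Sak24]{Sak24} K. Sakai, \emph{The ring of Weyl invariant $E_8$ Jacobi forms}. arXiv:2410.12907.

\bibitem[Shi90]{Shi90} T. Shioda, \emph{On the Mordell--Weil lattices}. Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem[Sim83]{Sim83} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I}. Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem[SW21a]{SW21a} K. Sun, H. Wang, \emph{Weyl invariant $E_8$ Jacobi forms and $E$-strings}. arXiv:2109.10578.

\bibitem[SW21b]{SW21b} K. Sun, H. Wang, \emph{Conway invariant Jacobi forms on the Leech lattice}. arXiv:2111.10999.

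\bibitem[Wan20]{Wan20} H. Wang, \emph{Weyl invariant Jacobi forms: a new approach}. arXiv:2007.16033.

\bibitem[WW21]{WW21} H. Wang, B. Williams, \emph{On weak Jacobi forms of rank two}. arXiv:2102.11190.

\bibitem[Wir92]{Wir92} K. Wirthm\"uller, \emph{Root systems and Jacobi forms}. Compos. Math. \textbf{82} (1992), 293--354.

\bibitem[Zhu22]{Zhu22} X.-J. Zhu, \emph{Taylor expansions of Jacobi forms and linear relations among theta series}. arXiv:2204.08262.

\end{thebibliography}

\end{document}
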